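\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{setup}[theorem]{Setup}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\m}{\mathfrak m}
\newcommand{\sk}{\mathsf k}
\newcommand{\lm}{\lambda}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\PP}{\mathbb P}
\newcommand{\DB}{\underline{\Omega}^0}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\chr}{char}

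\begin{document}

\title{Serre's Conditions on the Tangent Cone and $n$-Standardness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(R,\m)$ be a Cohen-Macaulay local ring with associated graded ring $G$. In
equicharacteristic zero we prove that $\m$ is $(t+2)$-standard whenever $G$
satisfies Serre's conditions $(R_{t-1})$ and $(S_t)$, and that this is optimal
for every $t$. In particular, $\m$ is four-standard if $G$ is normal, a statement
which we show to fail in every prime characteristic. In any characteristic we
prove that $\m$ is three-standard if $G$ has no nonzero nilpotent linear form
over the algebraic closure of the residue field. These results give formulas for
the lengths of $\m^{n+1}/J\m^n$ which do not involve the minimal reduction $J$.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the equalities $J\cap\m^n=J\m^{n-1}$ in the following
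situation.

\begin{setup}\label{setup}
The local ring $(R,\m,\sk)$ is Cohen-Macaulay, $d=\dim R\geq 1$, and $\sk$ is
infinite, with algebraic closure $\bar\sk$. We put $G=\gr_\m(R)$. The ideal
$J=(x_1,\ldots,x_d)$ is a minimal reduction of $\m$, and $x=x_1,\ldots,x_d$ also
denotes the sequence of leading forms in $G_1$. With $\lm$ for length and $\mu$
for the minimal number of generators, we set
\[
c_n=e_0(R)-\sum_{i=0}^n(-1)^i\binom{d-1}{i}\mu(\m^{n-i}).
\]
\end{setup}

By the criterion of Valabrega and Valla \cite{VV}, all of these equalities hold
exactly when $G$ is Cohen-Macaulay. The following terminology comes from Rossi
\cite{Ro} and from Ananthnarayan and Huneke \cite{AH}.

\begin{definition}
The ideal $\m$ is \emph{$n$-standard with respect to $J$} if
$J\cap\m^j=J\m^{j-1}$ for $1\leq j\leq n$. It is \emph{$n$-standard} if this holds
for all $J$.
\end{definition}

The maximal ideal is always two-standard. Puthenpurakal \cite{P} showed that
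$\lm(\m^3/J\m^2)=c_2$ for all $J$, whereas Mafi \cite[Example 3.4]{Ma} found that
$\lm(\m^4/J\m^3)$ can vary with $J$. The main theorem of \cite{AH} asserts that
$\m$ is three-standard in two cases: when $\chr\sk=0$ and $G\otimes_\sk\bar\sk$ is a
domain, and when $\chr\sk>0$ and $G$ is reduced and connected in codimension one.
De Stefani, Rossi and Varbaro \cite[Theorem 4.10]{DRV} have since shown that this
connectedness is automatic.

In Section \ref{three} we obtain three-standardness from a condition on linear
forms alone, by an argument that does not depend on the characteristic.

\begin{theorem}\label{A}
In Setup \ref{setup}, suppose that $G\otimes_\sk\bar\sk$ has no nonzero nilpotent
element of degree one. Then $\m$ is three-standard. In particular, this is so if
$\sk$ is perfect and $G$ is reduced.
\end{theorem}

The same argument gives a companion to the Huneke-Itoh intersection theorem for
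arbitrary parameter ideals (Theorem \ref{inner}).

Our main result, proved in Section \ref{higher}, shows that in characteristic zero
two- and three-standardness are the first two cases of one statement. Say that a
scheme $Z$ of finite type over a field of characteristic zero satisfies $(D_t)$
if it satisfies $(S_t)$ and is Du Bois at each point $z$ with $\dim\cO_{Z,z}<t$.
Regular points are Du Bois, so $(R_{t-1})$ and $(S_t)$ together imply $(D_t)$.

\begin{theorem}\label{B}
In Setup \ref{setup}, suppose that $\chr\sk=0$ and that $\Spec G$ satisfies
$(D_t)$ for some $t\geq0$. Then $\m$ is $(t+2)$-standard. In particular, if $G$ is
normal, then $\m$ is four-standard.
\end{theorem}

\begin{corollary}\label{inv}
For every minimal reduction $J$, the equality $\lm(\m^{n+1}/J\m^n)=c_n$ holds for
$n\leq3$ under the hypothesis of Theorem \ref{A}, and for $n\leq t+2$ under the
hypotheses of Theorem \ref{B}.
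\end{corollary}

In Section \ref{sharp} we show that these results are sharp. Note that if
$\Proj G$ is smooth and $\depth G=t<d$, then $G$ satisfies $(S_t)$ and even $(R_t)$.

\begin{theorem}\label{C}
Let $\sk$ be algebraically closed. There are rings as in Setup \ref{setup}, with
residue field $\sk$ and with $\Proj G$ smooth, of each of the following kinds.
\begin{enumerate}
\item[(a)] For any $0\leq t<d$: $\depth G=t$, and $\m$ is not $(t+3)$-standard with
respect to any $J$.
\item[(b)] If $\chr\sk=0$, for any $t\geq0$: $d=t+2$, $\depth G=t$, and
$\lm(\m^{t+4}/J\m^{t+3})$ depends on $J$.
\item[(c)] If $\chr\sk>0$: $d=3$, $G$ is a normal domain, and $\m$ is not
four-standard with respect to any $J$.
\end{enumerate}
\end{theorem}

The passage to $\bar\sk$ in Theorem \ref{A} is also necessary. In Example
\ref{imperfect}, $\sk$ is imperfect, $G$ is a domain, and $\m$ is not
three-standard. Thus the prime characteristic statement \cite[Theorem 4.7]{AH}
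needs a further hypothesis, such as that $\sk$ be perfect. We do not determine the
optimal bound in prime characteristic for $t\geq3$; see Question \ref{open}.

\section{Preliminaries}

We write $H^i_+(-)$ for local cohomology supported in the irrelevant ideal of a
graded ring. The Koszul homology $H_i(x;G)$ equals $\Tor_i^S(G,\sk)$, where
$S=\sk[x]$. The least degree of a generator increases strictly along a minimal
free resolution over $S$. Hence
\begin{equation}\label{shift}
H_1(x;G)_{<n}=0\quad\Longrightarrow\quad H_i(x;G)_{<n+i-1}=0\ \text{ for all }i\geq1.
\end{equation}

Part (a) of the next proposition and the first formula in (b) are
\cite[Proposition 2.5, Theorem 3.5]{AH}. We include a proof because we also need
the second formula.

\begin{proposition}\label{koszul}
Let $n\geq 1$.
\begin{enumerate}
\item[(a)] $\m$ is $n$-standard with respect to $J$ if and only if
$H_1(x;G)_{<n}=0$.
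\item[(b)] In that case $\lm(\m^{n+1}/J\m^n)=c_n$ and
\[
\lm(\m^{n+2}/J\m^{n+1})=c_{n+1}+\dim_\sk H_2(x;G)_{n+1}.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Let $K$ be the Koszul complex of $x$ over $R$, and let $Q^j$ be its quotient with
terms $K_i/\m^{j-i}K_i$, where $\m^l=R$ for $l\leq 0$. Then $Q^0=0$, and there are
exact sequences
\begin{gather}
0\to K(x;G)_j\to Q^{j+1}\to Q^j\to0,\label{Q1}\\
0\to H_1(Q^{j+1})\to\m^{j+1}/J\m^{j}\to R/J\to H_0(Q^{j+1})\to0,\label{Q2}
\end{gather}
the second because $K$ is acyclic. Thus $H_1(Q^{j+1})=(J\cap\m^{j+1})/J\m^j$.

Suppose that $H_1(x;G)_{<n}=0$. By \eqref{shift} and \eqref{Q1}, $H_i(Q^j)=0$ for
$i\geq1$ and $j\leq n$, so $\m$ is $n$-standard with respect to $J$. Moreover
$H_i(Q^{n+1})\cong H_i(x;G)_n$ for $i\geq1$. The case $i=1$ gives the converse in
(a), by induction on $n$.

For $i\geq2$ we get $H_i(Q^{n+1})=0$. Hence $H_i(Q^{n+2})\cong H_i(x;G)_{n+1}$ for
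$i\geq 2$, and this vanishes for $i\geq3$. By Pascal's identity, the Euler
characteristic of $Q^{j+1}$ is
$\sum_i(-1)^i\binom di\lm(R/\m^{j+1-i})=e_0(R)-c_j$. Since $\lm(R/J)=e_0(R)$, the
sequence \eqref{Q2} gives
\[
\lm(\m^{j+1}/J\m^j)=c_j+\sum_{i\geq2}(-1)^i\lm(H_i(Q^{j+1})).
\]
Taking $j=n$ and $j=n+1$ proves (b).
\end{proof}

In particular, Corollary \ref{inv} follows from Theorems \ref{A} and \ref{B}.

\begin{lemma}\label{socle}
Suppose that $\depth G=t<d$, and let $N$ be the submodule of $H^t_+(G)$ killed by
$x_1,\ldots,x_d$. Then $H_{d-t}(x;G)_{j+d}\cong N_j$. If $N_j\neq0$, then $\m$ is not
$(j+t+2)$-standard with respect to $J$.
\end{lemma}

\begin{proof}
Since $t=\depth G$, we have
$\operatorname{Ext}^t_S(\sk,G)\cong\operatorname{Hom}_S(\sk,H^t_+(G))=N$.
Self-duality of the Koszul complex gives the first claim. The second follows from
\eqref{shift} and Proposition \ref{koszul}(a).
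\end{proof}

\begin{remark}\label{base}
There is a flat local map $R\to R'$ such that $R'$ is complete, with maximal ideal
$\m R'$ and residue field $\bar\sk$. The ring $R'$ is Cohen-Macaulay, and its
associated graded ring is $G\otimes_\sk\bar\sk$. Fiber cones and their Koszul
homology change in the same way. Also, $R$ is equidimensional and universally
catenary, so $\gr_I(R)$ is equidimensional for every proper ideal $I$
\cite[Section 5.4]{HS}.
\end{remark}

\section{Three-Standardness: Arbitrary Characteristic}\label{three}

The first lemma is the case of \cite[Lemma 4.8, Proposition 5.6]{AH} that concerns
domains over an algebraically closed field. It is proved there by big
Cohen-Macaulay algebras and reduction to prime characteristic. We give an
elementary proof.

\begin{lemma}\label{domain}
Let $B$ be a standard graded domain over an algebraically closed field $\sk$, with
a linear system of parameters $x_1,\ldots,x_d$. If $r_1,\ldots,r_d\in B_1$ and
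$\sum r_ix_i=0$, then $r=Ax$ for an alternating matrix $A$ over $\sk$.
\end{lemma}

\begin{proof}
Let $y=y_1,\ldots,y_d$ be new variables, and let $\Omega$ be an algebraic closure
of $\sk(x,y)$ containing $B[y]$. The element $f=\sum r_iy_i$ is integral over the
normal ring $\sk[x,y]$. So its minimal polynomial $P=Z^n+a_1Z^{n-1}+\cdots+a_n$
over $\sk(x,y)$ has coefficients in $\sk[x,y]$. The component of bidegree $(n,n)$
of the equation $P(f)=0$ is again a monic equation of degree $n$ for $f$. Hence
$a_j$ has bidegree $(j,j)$.

Let $\mathrm{SL}_2(\sk)$ act on $\sk[x,y]$ by linear substitutions of the pair
$(x,y)$. The diagonal matrices fix $a_j$, because of its bidegree. For
$\tau\in\sk$, the $B$-automorphism $y\mapsto y+\tau x$ of $B[y]$ fixes $f$, and hence
fixes $a_j$. Thus $a_j$ is fixed by a Borel subgroup. Its orbit is then an image
of $\PP^1$ in a vector space, so $a_j$ is fixed by all of $\mathrm{SL}_2(\sk)$.

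Consequently $\sigma\colon(x,y)\mapsto(y,-x)$ extends to an automorphism of $\Omega$
fixing $f$, and
\[
\sum r_iy_i=-\sum x_j\,\sigma(r_j).
\]
Let $K_1$ and $K_2$ be the algebraic closures of $\sk(x)$ and $\sk(y)$ in $\Omega$.
Then $r_i\in K_1$ and $\sigma(r_j)\in K_2$. These fields are algebraically
independent over the algebraically closed field $\sk$, hence linearly disjoint. So
the displayed equality holds in $K_1\otimes_\sk K_2$. Applying a $\sk$-linear map
$\phi_i\colon K_2\to\sk$ with $\phi_i(y_j)=\delta_{ij}$, we find
$r_i=-\sum_j\phi_i(\sigma(r_j))x_j$. Thus $r=Ax$ with $A$ over $\sk$, and $A$ is
alternating because $\sum r_ix_i=0$.
\end{proof}

In the next proof, the connectedness step is known for $I=\m$ by \cite{DRV}. The
rank argument used to pass between components is that of \cite[Lemma 4.6]{AH}.

\begin{proposition}\label{fiber}
Let $(R,\m,\sk)$ be Cohen-Macaulay of dimension $d\geq1$, and let $I$ be an
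$\m$-primary ideal with a reduction $(x_1,\ldots,x_d)$. Put
$F=\bigoplus_n I^n/\m I^n$ and $B=(F\otimes_\sk\bar\sk)_{\rm red}$. If $r_i\in B_1$
and $\sum r_ix_i=0$, then $r=Ax$ for an alternating matrix $A$ over $\bar\sk$.
\end{proposition}

\begin{proof}
By Remark \ref{base} we may assume that $R$ is complete and $\sk=\bar\sk$. The
scheme $X=\Proj B$ has pure dimension $d-1$, and it is the reduced exceptional
divisor of the blowup $Y=\Proj R[IT]$. The $x_i$ define a finite map
$\pi\colon X\to\PP^{d-1}$, under which every component surjects. By Lemma
\ref{domain}, on each component $C$ we have $r=A_Cx$ with $A_C$ alternating. As $B$
is reduced, it suffices to show that all the $A_C$ are equal. This is clear if
$d=1$, so let $d\geq2$.

Suppose that they are not all equal. Let $X_1$ be the union of the components on
which $A_C$ takes one particular value, and let $X_2$ be the union of the others.
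If $A_C\neq A_{C'}$, then the alternating matrix $A_C-A_{C'}$ has rank at least
two, and it annihilates $\pi(C\cap C')$. Hence some line $\ell\subseteq\PP^{d-1}$
misses $\pi(X_1\cap X_2)$, and $X'=\pi^{-1}(\ell)$ is disconnected.

After a linear change of the $x_i$, we have $\ell=V(x_1,\ldots,x_{d-2})$. Let
$Y'=V(x_1T,\ldots,x_{d-2}T)\subseteq Y$. Its closed fiber is supported on the
curve $X'$, and $U=Y'\setminus X'$ is the punctured spectrum of
$R/(x_1,\ldots,x_{d-2})$. This ring has depth two, so $U$ is connected by
Hartshorne's connectedness theorem. At a closed point of $X'$ the local dimension
of $Y$ is $d$, so that of $Y'$ is at least two. Therefore $U$ is dense in $Y'$,
and $Y'$ is connected. But a connected scheme which is proper over a complete
local ring has connected closed fiber. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
We have $H_1(x;G)_{\leq1}=0$, since the $x_i$ are linearly independent. Let
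$\sum r_ix_i=0$ with $r_i\in G_1\otimes_\sk\bar\sk$. By Proposition \ref{fiber} there
is an alternating matrix $A$ such that the entries of $r-Ax$ are nilpotent. They
are linear forms, so they vanish, and $r$ is a Koszul boundary. Hence
$H_1(x;G)_2\otimes_\sk\bar\sk=0$, and Proposition \ref{koszul}(a) applies.
\end{proof}

For an ideal $I$ and an integer $c\geq1$, let $I_{>c}$ be the set of $f\in R$ such
that $f^n\in I^{cn+1}$ for some $n$. It is the ideal on which Samuel's asymptotic
order function of $I$ exceeds $c$, and so it depends only on the integral closure
$\overline I$; see \cite[Chapter 10]{HS}. The theorem of Huneke \cite{Hu} and Itoh
\cite[Theorem 1]{I} gives $J\cap\overline{J^2}=J\overline J$ for an ideal $J$
generated by a regular sequence. The analogue with strict inequalities also holds.

\begin{theorem}\label{inner}
Let $J$ be any parameter ideal in a Cohen-Macaulay local ring of positive dimension
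with perfect residue field. Then $J\cap J_{>2}=J\cdot J_{>1}$.
\end{theorem}

\begin{proof}
The right side is clearly contained in the left. Put $I=\overline J$, and let $F$
be its fiber cone. Since $I$ contains a power of $\m$, an element of $I^c$ lies in
$I_{>c}=J_{>c}$ exactly when its class in $F_c$ is nilpotent. As $\sk$ is perfect,
$F_{\rm red}\otimes_\sk\bar\sk$ is reduced. So $H_1(x;F_{\rm red})_2=0$ by
Proposition \ref{fiber}, where $x_1,\ldots,x_d$ generate $J$.

Let $f\in J\cap J_{>2}$. By the Huneke-Itoh theorem, $f=\sum r_ix_i$ with
$r_i\in I$. The classes of the $r_i$ form a Koszul cycle over $F_{\rm red}$. Hence
there is an alternating matrix $A$ over $R$ such that $s=r-Ax$ has entries in
$J_{>1}$. Then $f=\sum s_ix_i\in J\cdot J_{>1}$.
\end{proof}

\begin{example}\label{imperfect}
Let $p$ be a prime, $K=\mathbb F_p(\gamma)$ and $\sk=\mathbb F_p(\gamma^p)$. The
standard graded domain $A=K[x,y,w]/(w^4-x^3y)$ is free over $K[x,y]$ on
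$1,w,w^2,w^3$. So $A_x\cap A_y=A$, the module $A_{xy}/(A_x+A_y)$ vanishes in degrees
at least two, and $\eta=w^3/(xy)$ is a basis of its degree one part.

Let $\widehat A_x,\widehat A_y\subset\widehat A_{xy}$ be the rings of series
$\sum_{n\geq n_0}f_n$, with $f_n$ of degree $n$ in the respective localization. Let
$\phi$ be the continuous endomorphism of $\widehat A_{xy}$ which fixes $x,y,w$ and
sends $\gamma$ to $\gamma+\eta$. It preserves leading forms. The ring
\[
R=\{f\in\widehat A_x:\ \phi(f)\in\widehat A_y\}
\]
is complete for the filtration by degree, and its leading forms lie in $A$.

Suppose that $f\in\widehat A_x$ and that the terms of $\phi(f)$ of degree less than
$j$ lie in $A_y$, where $j\geq2$. By subtracting an element of $(A_x)_j$ from $f$,
we can arrange the same in degree $j$. Thus every form of positive degree in $A$ is
a leading form of $R$. A constant $c\in K$ is one exactly when
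$(dc/d\gamma)\eta\in A_x+A_y$, that is, when $c\in\sk$. So
$\gr R=\sk\oplus A_{\geq1}$, which is a standard graded domain over $\sk$. By
completeness, $R$ is a two-dimensional Noetherian local domain and its filtration is
the $\m$-adic one. The ideal $J=(x,y)$ is a minimal reduction of $\m$.

If $xf=yg$ in $R$, then $g/x\in\widehat A_x$ and
$\phi(g/x)=\phi(f)/y\in\widehat A_y$, so $g\in xR$. Hence $R$ is Cohen-Macaulay.
Finally, $u=\gamma x$ and $v=\gamma y-w^3/x$ lie in $R$, and
\[
w^3=yu-xv\in J\cap\m^3 .
\]
Since $w^3\notin(x,y)A$, we have $w^3\notin J\m^2$. So $G$ is a domain, but $\m$ is
not three-standard. The step of \cite{AH} that fails here is the descent from
$\bar\sk$ to $\sk$ at the end of the proof of Lemma 4.8: the ring
$G\otimes_\sk\bar\sk$ does not embed in the absolute integral closure of $G$.
\end{example}

\section{Higher Standardness: the Characteristic Zero Case}\label{higher}

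We prove Theorem \ref{B} by following local cohomology through general linear
sections. Murai and Terai \cite{MT} and Dao, Ma and Varbaro \cite{DMV} study
$h$-vectors in this way, the latter by means of Kodaira-type vanishing in negative
degrees. We need vanishing in degree zero as well, and this is where the
Cohen-Macaulay property of $R$ enters. To use it we lift cohomology classes to
thickenings, a technique taken from \cite{KK} and \cite{MSS}.

Recall that $Z$ is Du Bois where the natural map $\cO_Z\to\DB_Z$ is a
quasi-isomorphism. For a closed subscheme $D$ with ideal sheaf $\mathcal I_D$, the
triangle $\mathcal I_D\to\cO_Z\to\cO_D$ maps to a triangle
$\DB_{Z,D}\to\DB_Z\to\DB_D$, which depends only on $Z_{\rm red}$ and $D_{\rm red}$.
We use the following three facts. They are stated over $\mathbb C$ in the
references, and hold over any algebraically closed field of characteristic zero by
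base change.
\begin{enumerate}
\item[(DB1)] A general member of a base point free linear system on a Du Bois
scheme is Du Bois \cite[Lemma 2.3]{KS}.
\item[(DB2)] If $Z$ is reduced and $z\in Z$ is any point, then
$H^i_z(\cO_{Z,z})\to\mathbb H^i_z((\DB_Z)_z)$ is surjective for all $i$
\cite[Corollary 3.4]{KS}.
\item[(DB3)] If $Z$ is projective, then
$H^i(Z,\mathcal I_D)\to\mathbb H^i(Z,\DB_{Z,D})$ is surjective for all $i$. Here
$Z$ and $D$ need not be reduced, and $D$ may be empty \cite[Lemma 3.1]{MSS}.
\end{enumerate}

\begin{lemma}\label{hodge}
Let $Z$ be a projective scheme of pure dimension $e$ over an algebraically closed
field of characteristic zero. Suppose that $Z$ satisfies $(D_t)$, where $t\geq1$.
\begin{enumerate}
\item[(a)] A general member of a base point free system on $Z$ satisfies $(D_t)$.
\item[(b)] If $Z'$ is projective and $Z'_{\rm red}=Z$, then
$H^i(Z',\cO_{Z'})\to H^i(Z,\cO_Z)$ is surjective for $i<t$.
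\item[(c)] If $L$ is very ample, then $H^i(Z,L^{-1})=0$ for $i<\min(t,e)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Note that $Z$ is reduced.

(a) For $j\geq1$, let $Z_j$ be the closed set where
$\dim\cO_{Z,z}-\depth\cO_{Z,z}\geq j$. Condition $(D_t)$ says that each $Z_j$ has
codimension at least $t+j$, and that the non-Du Bois locus has codimension at least
$t$. A general member $D$ is a Cartier divisor containing no component of any of
these sets, and $D_j=D\cap Z_j$. Together with (DB1), this proves (a).

(b) Let $\mathcal C$ be the cone of $\cO_Z\to\DB_Z$. If $\mathcal C\neq0$, let $l$ be
least with $\mathcal H^l(\mathcal C)\neq0$, and let $z$ be a generic point of the
support of this sheaf. Then $\mathbb H^l_z(\mathcal C_z)\neq0$, so
$H^{l+1}_z(\cO_{Z,z})\neq0$ by (DB2). As $z$ is not a Du Bois point, $(D_t)$ gives
$\depth\cO_{Z,z}\geq t$. Hence $l\geq t-1$. So in all cases
$\mathbb H^{i-1}(Z,\mathcal C)=0$ for $i<t$, and by (DB3),
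\begin{equation}\label{iso}
H^i(Z,\cO_Z)\xrightarrow{\ \sim\ }\mathbb H^i(Z,\DB_Z)\qquad\text{for }i<t.
\end{equation}
Now (b) follows from (DB3) for $Z'$.

(c) Let $D\in|L|$ be general. By (a), \eqref{iso} holds for both $Z$ and $D$. The
five lemma gives $H^i(Z,L^{-1})\cong\mathbb H^i(Z,\DB_{Z,D})$ for $i<t$. By (DB3)
for the subscheme $nD$, this group is a quotient of $H^i(Z,L^{-n})$ for every
$n\geq1$. The depth of $Z$ at each closed point is at least $\min(t,e)$. So, by
the Enriques-Severi-Zariski lemma, $H^i(Z,L^{-n})=0$ for $i<\min(t,e)$ and $n\gg0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
The case $t=0$ is two-standardness, and if $t\geq d$ then $G$ is Cohen-Macaulay. So
let $1\leq t<d$. Condition $(D_t)$ is preserved on passing to $\bar\sk$. By Remark
\ref{base} and Proposition \ref{koszul}(a), we may therefore assume that $R$ is
complete, with an algebraically closed coefficient field $\sk$.

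Fix $J$, and replace its generators by general $\sk$-linear combinations of them.
For $0\leq j<d$, put
\[
G^j=G/(x_1,\ldots,x_j),\qquad X_j=\Proj G^j,\qquad \delta_j=d-1-j.
\]
The forms $x_i$ span a base point free system on $X_0$. By Lemma \ref{hodge}(a),
$X_j$ satisfies $(D_t)$. It has pure dimension $\delta_j$, and $x_{j+1}$ is a
nonzerodivisor on $\cO_{X_j}$.

\smallskip\noindent
\emph{Step 1: if $\delta_j\geq1$, then $H^0(X_j,\cO)=\sk$ and $H^i(X_j,\cO)=0$ for
$0<i<\min(t,\delta_j)$.}

Let $Y=\Proj R[\m T]$, whose exceptional divisor is $X_0$, and let
$Y_j=V(x_1T,\ldots,x_jT)\subseteq Y$. At a point of $X_j$, local equations of
$X_0,x_1T,\ldots,x_jT$ form a regular sequence. Permuting it, we see that $X_j$ is
a Cartier divisor on $Y_j$, with normal bundle $\cO_{X_j}(-1)$. Its complement
$U_j$ is the punctured spectrum of $R_j=R/(x_1,\ldots,x_j)$.

Let $i<\min(t,\delta_j)$. Lemma \ref{hodge}(c) and the sequences
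\[
0\to\cO_{Y_j}((n-1)X_j)\to\cO_{Y_j}(nX_j)\to\cO_{X_j}(-n)\to0\qquad(n\geq1)
\]
show that $H^i(Y_j,\cO)$ injects into
$\varinjlim_n H^i(Y_j,\cO(nX_j))=H^i(U_j,\cO)$. Since $R_j$ is Cohen-Macaulay of
dimension $\delta_j+1$, the last group is $R_j$ if $i=0$ and is zero otherwise.
Hence the same is true of $H^i(Y_j,\cO)$.

By the theorem on formal functions, $H^i(Y_j,\cO)=\varprojlim_n H^i(nX_j,\cO)$. The
terms of this system have finite length, and each surjects onto $H^i(X_j,\cO)$ by
Lemma \ref{hodge}(b). Hence so does the limit. This proves Step 1.

\smallskip\noindent
\emph{Step 2: $H^i_+(G^j)_n=0$ whenever $i\leq\min(t,\delta_j)$ and $i+n\leq t$.}

First let $n\leq0$. The case $i=0$ holds because $\dim G^j>0$. The group
$H^1_+(G^j)_n$ is the cokernel of $(G^j)_n\to H^0(X_j,\cO(n))$, and
$H^i_+(G^j)_n=H^{i-1}(X_j,\cO(n))$ for $i\geq2$. These vanish in the stated range,
by Lemma \ref{hodge}(c) if $n<0$ and by Step 1 if $n=0$.

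Now let $n\geq1$, so that $i<t$. We use induction on $j$. For $j=0$ the claim holds
since $\depth G\geq t$. For $j\geq1$, the annihilator of $x_j$ in $G^{j-1}$ has
finite length, so there is an exact sequence
\[
H^i_+(G^{j-1})_n\to H^i_+(G^j)_n\to H^{i+1}_+(G^{j-1})_{n-1}.
\]
Since $i+1\leq\min(t,\delta_{j-1})$, both outer terms vanish. This proves Step 2.

\smallskip
Taking $i=0$, we see that $(0:_{G^j}x_{j+1})\subseteq H^0_+(G^j)$ vanishes in
degrees at most $t$, for all $j<d$. The exact sequences
\[
H_1(x_1,\ldots,x_j;G)_n\to H_1(x_1,\ldots,x_{j+1};G)_n\to(0:_{G^j}x_{j+1})_{n-1}
\]
give $H_1(x;G)_{\leq t+1}=0$. Proposition \ref{koszul}(a) completes the proof.
\end{proof}

\begin{remark}
Example 4.10 of \cite{AH} is a normal graded domain $G$ with $H_1(x;G)_3\neq0$. So
the vanishing just proved is not a property of normal graded rings alone. Theorem
\ref{B} shows that, in characteristic zero, that domain is not the associated
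graded ring of any Cohen-Macaulay local ring.
\end{remark}

\section{Sharpness and Dependence on the Minimal Reduction}\label{sharp}

All the rings in Theorem \ref{C} come from one construction. We start with a graded
ring that is not Cohen-Macaulay, impose an inhomogeneous equation, and discard the
unwanted local cohomology by means of a grading modulo an integer.

\begin{proposition}\label{build}
Let $W$ be a smooth connected projective variety of dimension $d\geq1$ over an
algebraically closed field $\sk$, and let $L$ be an ample line bundle. Let $B$ be a
graded $\sk$-subalgebra of $\bigoplus_{n\geq0}H^0(W,L^n)$ which agrees with it in
large degrees. Let $0\neq s\in B_1$ have smooth zero divisor $W_0$, and put
$\bar B=B/sB$. Let $e\geq2$ and $a=2e-1$. Assume that $B_iB_j=B_{i+j}$ for
$i,j\geq e-1$, and that for all $i<d$,
\begin{align*}
H^i_+(B)_n&=0\quad\text{if }n\equiv0\text{ or }-e\pmod a,\\
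H^{i+1}_+(B)_n&=0\quad\text{if }n\equiv-2\text{ or }-e-1\pmod a.
\end{align*}
Then there is a Cohen-Macaulay local ring $R$ of dimension $d$ with residue field
$\sk$ such that $\Proj G$ is smooth, is connected if $d\geq2$, and
\begin{equation}\label{coh}
H^i_+(G)_n\cong\bigoplus_{l=0}^2H^i_+(\bar B)_{an-le}\qquad\text{for all }i,n.
\end{equation}
\end{proposition}

\begin{proof}
Let $w$ be a variable of degree $e$, and let $f=w^3+f_1w^2+f_2w+f_3$, with
$f_i\in B_{ie}$ general. Put $\widehat B=\prod_nB_n$ and
\[
T=\widehat B[[w]]/(f,\ s-w^2),\qquad C=\bar B[w]/(f).
\]
Since $2e\equiv1\pmod a$, the ring $T$ is graded by $\mathbb Z/a$. Let $R$ be its
component of degree zero.

The lowest form of $s-w^2$ is $s$, which is a nonzerodivisor on the free $B$-module
$B[w]/(f)$. So $f,\,s-w^2$ is a regular sequence, and the filtration of $T$ by
degree has associated graded ring $C$. The induced filtration of $R$ has associated
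graded ring $C^{(a)}=\bigoplus_nC_{an}$, where
\[
C_{an}=\bar B_{an}\oplus w\bar B_{an-e}\oplus w^2\bar B_{an-2e}.
\]
This ring is generated by $C_a=\bar B_a\oplus w\bar B_{e-1}$. Indeed, for $n\geq2$
the three summands are $(\bar B_a)^{n-l}(w\bar B_{e-1})^l$ for $l=0,1,2$. As $R$ is
complete, it follows that $R$ is Noetherian and local of dimension $d$, with
$G=C^{(a)}$. This gives \eqref{coh}.

The scheme $\Proj G=\Proj C$ is a general cubic section of the projective cone over
$W_0$, where $W_0$ is embedded by $B_e$. It misses the vertex, so it is smooth by
Bertini's theorem. If $d\geq2$, then the ample divisor $W_0$ is connected, and
hence so is $\Proj G$.

It remains to show that $R$ is Cohen-Macaulay. Let
$P=\widehat B[[w]]/(s-w^2)=\widehat B\oplus\widehat Bw$. Permuting the regular
sequence, we see that $f$ is a nonzerodivisor on $P$, and $T=P/fP$. Take local
cohomology at the maximal ideal, with subscripts read modulo $a$. As $T$ is finite
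over $R$, we get an exact sequence
\[
H^i(P)_0\to H^i_\m(R)\to H^{i+1}(P)_{-3e}.
\]
Here $H^i(P)_c=H^i(\widehat B)_c\oplus H^i(\widehat B)_{c-e}$. Since
$-3e\equiv-e-1$ and $-4e\equiv-2$, the hypothesis says that both outer terms vanish
for $i<d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}(a) and (b)]
(a) Let $W\subset\PP^{d-t}\times\PP^{t+1}$ be a smooth divisor of bidegree
$(2,t+4)$, and let $B$ be its homogeneous coordinate ring in the Segre embedding.
The Segre ring is Cohen-Macaulay of dimension $d+2$. Hence $H^0_+(B)=0$ and
\[
H^i_+(B)_n=H^i\bigl(\PP^{d-t}\times\PP^{t+1},\cO(n-2,n-t-4)\bigr)
\qquad(1\leq i\leq d).
\]
By the K\"unneth formula, $H^{t+1}_+(B)=\sk(-2)$ and $H^i_+(B)=0$ for all other
$i\leq d$.

So Proposition \ref{build} applies with $s$ general, $e=2$ and $a=3$, because its
vanishing hypothesis involves only degrees congruent to $0$ or $1$ modulo $3$. We
have $H^i_+(\bar B)=0$ for $i<t$ and $H^t_+(\bar B)=\sk(-3)$. By \eqref{coh},
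\[
\depth G=t\qquad\text{and}\qquad H^t_+(G)=\sk(-1).
\]
By Lemma \ref{socle}, $\m$ is not $(t+3)$-standard with respect to any $J$.

(b) Take $R$ as in (a) with $d=t+2$, and let $\alpha$ span $H^t_+(G)$. Let
$q\in\m^2$ have general leading form, and put $R'=R[v]/(v^2-q)$. This ring is
Cohen-Macaulay and local. Its associated graded ring is $G'=G[v]/(v^2-q)$, and
$\Proj G'$ is smooth. We have $\depth G'=t$ and
$H^t_+(G')=\sk\alpha\oplus\sk\alpha v$. By Theorem \ref{B}, the maximal ideal
$\mathfrak n$ of $R'$ is $(t+2)$-standard. For a minimal reduction $J$ of
$\mathfrak n$, Proposition \ref{koszul}(b) and Lemma \ref{socle} give
\[
\lm(\mathfrak n^{t+4}/J\mathfrak n^{t+3})=c_{t+3}+
\begin{cases}
1&\text{if }x_i\alpha=0\text{ for all }i,\\
0&\text{otherwise,}
\end{cases}
\]
where $c_{t+3}$ is computed for $R'$. The first case occurs when $J$ is extended
from $R$. The second occurs when $x_1=v$, which is possible because $G'/(v)=G/(q)$
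has dimension $d-1$.
\end{proof}

For $t=0$, the nilradical of the ring $G$ in (a) is spanned by a single linear
form. So one nilpotent linear form is enough to defeat the conclusion of Theorem
\ref{A}.

For part (c) we need a threefold on which Kodaira vanishing fails in a controlled
way. As in Raynaud's examples \cite{Ra}, its equation involves the Frobenius map of
a vector bundle.

\begin{lemma}\label{threefold}
Let $\sk$ be algebraically closed of characteristic $p>0$. There exist a smooth
connected projective threefold $W$, an ample line bundle $L$ and a section $s$ of
$L$ with smooth zero divisor, such that $H^1(W,L^n)=0$ for $n\leq0$,
$H^2(W,L^n)=0$ for $n\leq-2$, and the map
$s\colon H^2(W,L^{-1})\to H^2(W,\cO_W)$ is not injective.
\end{lemma}

\begin{proof}
Let $N$ be a null correlation bundle on $\PP^3$, given by
$0\to\cO(-1)\to\Omega^1(1)\to N\to0$. It has rank two and trivial determinant, so it
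is self-dual. It is $1$-regular, and the only nonzero intermediate cohomology groups
of its twists are $H^1(N(-1))\cong H^2(N(-3))\cong\sk$. Put $\cE=N(2)$ if $p$ is
odd, and $\cE=\Omega^1(3)$ if $p=2$. Let $\rho$ be the rank of $\cE$, let
$M=\cE^\vee$, and let $F$ be the absolute Frobenius of $\PP^3$.

In both cases $\cE(-1)$ and $M(p)$ are globally generated. Hence the sections of
$F^*\cE=F^*(\cE(-1))(p)$ generate $1$-jets, and
$\mathcal Hom(\cE,F^*\cE)=M(p)\otimes F^*(\cE(-1))$ is globally generated. Let $V$
be the total space of $\cE$, with tautological section $u$. For general
$\psi\colon\cE\to F^*\cE$ and $g\in H^0(F^*\cE)$, let $W\subset V$ be the zero scheme
of $F^*u+\psi(u)+g$. In a local frame its equations are
\[
u_i^p+\sum_j\psi_{ij}u_j+g_i=0\qquad(1\leq i\leq\rho).
\]
So the projection $\pi\colon W\to\PP^3$ is finite and flat. Put $L=\pi^*\cO(1)$, and
let $s$ be the equation of a fixed plane.

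The sections $\psi(u)+g$ generate $1$-jets at every point of $V$. So being singular
at a given point imposes $\rho+4$ conditions on $(\psi,g)$, while $\dim V=\rho+3$.
Thus $W$ is smooth. The same count over the plane shows that the divisor of $s$ is
smooth.

Filter $\pi_*\cO_W$ by degree in $u$. The quotients are the graded pieces
$\mathcal T^j$ of $\Sym(M)/(u_1^p,\ldots,u_\rho^p)$. We have $\mathcal T^0=\cO$ and
$\mathcal T^1=M$. For $i\leq2$ and $n\leq0$, the only nonzero group $H^i(M(n))$ is
$H^2(M(-1))\cong\sk$. We claim that
\begin{equation}\label{pieces}
H^i(\mathcal T^j(n))=0\qquad\text{for }j\geq2,\ i\leq2,\ n\leq1-i.
\end{equation}
If $p=2$, the pieces in question are $\mathcal T^2=\Omega^1(-2)$ and
$\mathcal T^3=\cO(-5)$, and the claim is clear. Let $p$ be odd. Then
$\mathcal T^j=\Sym^jM$ for $j<p$, and multiplication gives a perfect pairing
$\mathcal T^j\otimes\mathcal T^{2p-2-j}\to\mathcal T^{2p-2}=(\det M)^{p-1}$. So
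$\mathcal T^j$ is a direct summand of $N^{\otimes l}(-2j)$, where
$l=\min(j,2p-2-j)<p$. The bundle $N^{\otimes l}$ is self-dual and $l$-regular. By
Serre duality, $H^i(N^{\otimes l}(n-2j))=0$ for $i\leq2$ and $n\leq2j-l-1-i$. Since
$2j-l\geq2$, this proves \eqref{pieces}.

It follows that $H^0(W,\cO_W)=\sk$ and that the two vanishing statements hold. Let
$\mathcal A\subset\pi_*\cO_W$ be the step of the filtration with quotients $\cO$ and
$M$. By \eqref{pieces}, $H^2(\mathcal A(-1))\cong\sk$ injects into $H^2(W,L^{-1})$.
It is killed by $s$, because $H^2(\mathcal A)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}(c)]
Take $W,L,s$ as in Lemma \ref{threefold}, and let $B=\bigoplus_{n}H^0(W,L^n)$. Then
$\depth B\geq2$. The modules $H^2_+(B)$ and $H^3_+(B)$ have finite length, and they
vanish in degrees at most $0$ and at most $-2$ respectively. Also $B_iB_j=B_{i+j}$
for $i,j\gg0$, since $L$ is ample. So Proposition \ref{build} applies for all
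$e\gg0$.

The modules $H^i_+(\bar B)$ with $i\leq2$ have finite length. For $e\gg0$, only
their components of degrees $0$ and $-1$ can contribute to \eqref{coh}. By the long
exact sequence for $s$ and Lemma \ref{threefold}, exactly one of these components is
nonzero, namely
\[
H^2_+(\bar B)_0=\ker\bigl(s\colon H^2(W,L^{-1})\to H^2(W,\cO_W)\bigr).
\]
Thus $\depth G=2$, and $H^2_+(G)$ is concentrated in degree zero. As $\Proj G$ is
smooth and connected, $G$ is a normal domain. By Lemma \ref{socle}, $\m$ is not
four-standard with respect to any $J$.
\end{proof}

Sally \cite{Sa} asked whether, in Setup \ref{setup}, the reduction number $r_J(\m)$
is independent of $J$. The simplest ring $B$ used above leads to a negative answer,
which we have not found in the literature. Recall that $r_J(\m)$ is the top degree
of $G/(x)$.

\begin{example}
Let $B$ be the coordinate ring of a smooth curve of bidegree $(2,4)$ on a smooth
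quadric in $\PP^3$, and let $x,y$ be a linear system of parameters. Since
$H^1_+(B)=\sk(-2)$, the normalization of $B$ is the Cohen-Macaulay ring
$\widetilde B=B\oplus\sk u$, where $\deg u=2$. The curve has degree $6$ and genus
$3$, so $\dim\widetilde B_n=6n-2$ for $n\geq1$. We have
$(\widetilde B_+)^n=B_{\geq n}$ for $n\geq2$. So the associated graded ring of
$\widetilde B_+$ is $E=B\oplus\sk u$, where $u$ now has degree one and is killed by
$E_+$.

Let $R$ be the localization of $\widetilde B[w_1,w_2]/(w_1^2,w_2^2)$ at the origin.
It is Cohen-Macaulay of dimension two, and $G=E[w_1,w_2]/(w_1^2,w_2^2)$. Consider
the minimal reductions $J=(x,y)$ and $J'=(x-w_1,y-w_2)$. Both $x,y$ and $x^2,y^2$
are regular sequences on $\widetilde B$, and $\widetilde B_1=B_1$. Therefore
\begin{align*}
\dim(E/(x,y))_3&=16-2\cdot9+4=2,\\
\dim(E/(x^2,y^2))_5&=28-2\cdot16+4=0.
\end{align*}
Multiplying by $w_1w_2$, the first equality shows that $r_J(\m)\geq5$. Since
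$G/(x-w_1,y-w_2)=E/(x^2,y^2)$, the second shows that $r_{J'}(\m)\leq4$.
\end{example}

Over a perfect residue field, the results above give the exact degree of
standardness forced by $(R_{t-1})$ and $(S_t)$ for all $t$ in characteristic zero,
and for $t\leq2$ in prime characteristic. The remaining case is open.

\begin{question}\label{open}
Let $\sk$ be perfect of prime characteristic. Is there a $t\geq3$ such that $\m$ is
four-standard whenever $G$ satisfies $(R_{t-1})$ and $(S_t)$?
\end{question}

\end{document}
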